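# Efficient PTAS for the Clustered Traveling Salesman and Rural Postman Problems in Doubling Metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the clustered traveling salesman problem (CTSP), the cities are partitioned into clusters, and one seeks a shortest tour that visits the cities of each cluster consecutively. The problem is APX-hard in general metrics, and no approximation scheme was known for it even in the Euclidean plane. We give a deterministic efficient PTAS for CTSP in every metric space of fixed doubling dimension. The number, sizes and relative positions of the clusters are arbitrary. We obtain the same result for the rural postman problem. Both schemes rest on one structural fact: any graph on the points of such a space can be given bounded treewidth by gluing its vertices together, at a cost that is an arbitrarily small fraction of its length.

## 1 Introduction

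We study two classical routing problems.

**CTSP.** Given $n$ points of a metric space, partitioned into clusters $V_1,\dots,V_k$, find a shortest Hamiltonian cycle in which the points of each cluster are consecutive.

**Rural postman problem (RPP).** Given a connected undirected graph with non-negative edge lengths and a set of required edges, find a shortest closed walk that traverses every required edge.

In CTSP, neither the order of the clusters nor their first and last points are prescribed. In RPP, a required edge may be a loop of length zero, which forces a visit to its vertex. In the geometric version of RPP, the required edges are segments in $\mathbb R^d$, and the walk moves freely between them. Both problems contain the metric traveling salesman problem (TSP).

**Related work.** CTSP was introduced by Chisman [8]. Guttmann-Beck, Hassin, Khuller, and Raghavachari [13] gave a $2.75$-approximation algorithm for it. The factor was later reduced to $1.9$ [2]; see [14] for further improvements for several variants. RPP goes back to Orloff [18]. Its approximation factor of $3/2$ [9] was beaten only recently [16]. An approximate data reduction for RPP is given in [5].

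Both problems inherit the hardness of TSP. They are APX-hard in general metrics [20] and NP-hard in the Euclidean plane [19].

TSP itself admits a polynomial-time approximation scheme (PTAS) in fixed-dimensional Euclidean spaces [1, 17] and in all metrics of fixed doubling dimension [4, 11]. These schemes reroute the tour so that it enters each region of a hierarchical partition only a few times. Such rerouting does not respect clusters or required edges, since many of them may cross one region and each must be served without interruption. For RPP in the plane, a PTAS is known when the required segments satisfy a separation condition [23]. To our knowledge, no PTAS had been published for unrestricted instances of either problem, even in the plane.

**Our contributions.** We show that, in a metric space of doubling dimension at most $dim$, a $(1+\varepsilon)$-approximate solution of CTSP or RPP can be found deterministically in time
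$$2^{(2/\varepsilon)^{O(dim^3)}}\,n^{O(1)}.$$
Thus both problems admit an efficient PTAS (EPTAS) in every fixed doubling dimension, and in particular in every fixed-dimensional normed space.

Our starting point is an idea that Shenmaier [22] used for the maximum TSP. Edges whose endpoints are close, relative to the lengths of the edges, can be glued at a small relative loss, and a doubling space has room for only a few edges of one scale and location that cannot be glued. In [22], a gluing is an exchange of two edges, and it reduces the number of cycles in a cycle cover. Here a gluing identifies vertices, and it reduces treewidth (Lemma 5). The lemma applies to an arbitrary graph. We can therefore apply it to a graph that contains both the useful travel edges and extra edges tying together the possible entry points of each cluster.

Several other ingredients are borrowed. Attaching long edges to high levels of a net hierarchy follows Gupta and Talwar [12]. Cutting off a smallest dense ball is due to Bartal, Gottlieb, and Krauthgamer [4], and was combined with light spanners in [3, 11]. The sequence of a spanner, a contraction and a dynamic program is Klein's framework for planar graphs [15]. The passage from separators to treewidth in Lemma 2 is the standard one [21].

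## 2 Basic definitions and properties

Throughout, $(\mathcal M,dist)$ is a metric space of doubling dimension at most $dim$. This means that $2^{dim}$ balls of radius $r/2$ suffice to cover any ball of radius $r$. We assume that $dim$ is a positive integer known to the algorithm. The distances are part of the input, and running times count arithmetic operations.

The *length* of an edge between two points is their distance, and $w(G)$ is the total length of a graph $G$. An *$r$-net* of a finite set $Y$ is an inclusion-maximal subset whose pairwise distances are at least $r$. Every point of $Y$ is at distance less than $r$ from such a net.

**Remark 1.** For $a\ge1$, put $p(a)=(4a)^{dim}$. A ball of radius $ar$ contains at most $p(a)$ points with pairwise distances at least $r$. To see this, halve the radius $i$ times, where $2a<2^i\le4a$. The ball is then covered by at most $p(a)$ sets of diameter less than $r$.

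A *tree decomposition* of a graph is a tree of vertex sets, called *bags*, such that every vertex and every edge lies in a bag, and the bags containing any one vertex form a subtree. Its width is the largest bag size minus one. The *treewidth* is the least possible width. Taking subgraphs and contracting edges do not increase treewidth, and every clique lies in some bag.

Fix a set $V\subseteq\mathcal M$ of $n$ points. Our main notion is the following.

**Definition.** Let $Y$ be a finite set whose elements have *locations* in $V$. A *gluing* $\mathcal P$ of $Y$ is a partition of $Y$ into *groups*, together with a *connector* for each group. A connector is a connected multigraph on points of $V$ that contains the locations of all members of the group. The *cost* of $\mathcal P$ is the total length of the connectors. For a graph $F$ on $Y$, the *quotient* $F/\mathcal P$ has the groups as vertices, and two groups are adjacent if $F$ has an edge between them.

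We use two operations on gluings.

- *Merging along* a connected subgraph $T$ of $F$ unites all groups that meet $T$. The new connector consists of their connectors and the edges of $T$, drawn between the locations of their ends. The cost grows by $w(T)$, and the quotient undergoes edge contractions.
- *Restricting* to a subset of $Y$ deletes the other elements and keeps the connectors of the remaining groups. The cost does not grow, and the quotient is replaced by a subgraph.

Neither operation increases the treewidth of the quotient.

Our aim is to show that every graph on $V$ has a cheap gluing whose quotient has bounded treewidth. We first work in an auxiliary graph $H$, where each scale has only a few vertices in any ball of comparable radius. Fix $\eta\in(0,1]$ and put
$$\lambda=4+\lceil 32/\eta\rceil,\qquad K=p(2\lambda+4),\qquad q=16\lambda\,p(16\lambda^3K),$$
$$b=\lambda Kq,\qquad \tau=5Kb.$$
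Note that $\tau=(2/\eta)^{O(dim^2)}$.

For each integer $j\ge0$, choose a $2^j$-net $N_j$ of $V$. The vertices of $H$, called *nodes*, are the pairs $(y,j)$ with $y\in N_j$. Such a node has *location* $y$, *level* $j$ and *size* $2^j$. Distances between nodes are measured between their locations, and $size(R)$ is the total size of a set $R$ of nodes. Distinct nodes $(y,j)$ and $(y',j')$ are adjacent if
$$|j-j'|\le1\quad\text{and}\quad dist(y,y')\le\lambda\,2^{\min\{j,j'\}}.$$

Each node of level $j$ chooses a *parent* of level $j+1$ at distance less than $2^{j+1}$, and is therefore adjacent to it. Each point $v\in V$ chooses a node $v_0$ of level $0$ at distance less than $1$. Let $v_j$ be the ancestor of $v_0$ of level $j$. By summing a geometric series, every node is at distance less than $2^{j+1}$ from its ancestor of level $j$, and $dist(v,v_j)<2^{j+1}$.

For $x\in V$, define
$$\Lambda(x,i,r)=\{(y,j): j\le i,\ dist(x,y)\le r\},\qquad \Lambda(x,i)=\Lambda(x,i,2^i).$$
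A finite set $R$ of nodes is *$i$-sparse* if $size(R\cap\Lambda(z,l))<q2^l$ for all $z\in V$ and all levels $l<i$. Every set is $0$-sparse, and subsets of an $i$-sparse set are $i$-sparse.

**Remark 2.** Let $r\le(\lambda+2)2^i$. Then $\Lambda(x,i,r)$ has at most $K$ nodes of level $i$, and its remaining nodes are covered by at most $K$ sets of the form $\Lambda(z,i-1)$. Both claims follow from Remark 1. For the second one, let $z$ range over a $2^{i-1}$-net of the locations. If $i=0$, there are no remaining nodes.

**Lemma 1.** *Let $R$ be $i$-sparse and let $x\in V$. There is $\rho\in[2^i,2^{i+1}]$ such that, for $I=R\cap\Lambda(x,i,\rho)$, the set $X$ of neighbors of $I$ in $R\setminus I$ has at most $b$ nodes. These nodes have level at most $i+1$ and lie within distance $(\lambda+2)2^i$ of $x$.*

*Proof.* For any $\rho$ in the interval, a node $(y,j)\in X$ satisfies
$$j\le i+1,\qquad dist(x,y)\le\rho+\lambda\min\{2^j,2^i\}.$$
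This gives the last claim. By Remark 1, at most $K$ nodes of $X$ have level $i+1$.

Choose $\rho$ uniformly at random. A node $(y,j)$ with $j\le i$ belongs to $X$ only if $\rho<dist(x,y)\le\rho+\lambda2^j$. This has probability at most $\lambda2^{j-i}$. By Remark 2 and sparsity,
$$size\big(R\cap\Lambda(x,i,(\lambda+2)2^i)\big)\le K2^i+Kq2^{i-1}.$$
Hence the expectation of $|X|$ is at most $K+\lambda K(1+q/2)\le\lambda Kq=b$. $\square$

**Lemma 2.** *If $I$ is $i$-sparse and $I\subseteq\Lambda(x,i,2^{i+1})$, then the treewidth of $H[I]$ is less than $\tau$.*

*Proof.* Put $t=4Kb$. We prove the following claim by induction on $|A|$. For all $U\subseteq A\subseteq I$ with $|U|\le t$, the graph $H[A]$ has a tree decomposition whose bags have size at most $t+b$ and one of whose bags contains $U$. Since $t+b\le\tau$, this proves the lemma.

If $|A|\le t+b$, one bag suffices. Otherwise, enlarge $U$ inside $A$ to exactly $t$ nodes. Let $l$ be the least level for which some set $\Lambda(z,l)$ contains at least $b$ nodes of $U$. By Remark 1, at most $K$ sets $\Lambda(z,i)$ cover $I$, so $l$ exists and $l\le i$.

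Apply Lemma 1 to the $l$-sparse set $A$ and the point $z$. We obtain a set $J=A\cap\Lambda(z,l,\rho)$ whose set $X$ of neighbors in $A\setminus J$ has at most $b$ nodes. Remark 2 and the minimality of $l$ give
$$b\le|U\cap J|\le K+K(b-1)=Kb.$$
Define
$$A_1=J\cup X,\qquad U_1=(U\cap J)\cup X,$$
$$A_2=A\setminus J,\qquad U_2=(U\setminus J)\cup X.$$
Then $|U_1|\le Kb+b<t$ and $|U_2|\le t$. The set $A_1$ misses a node of $U$, because $|U\cap A_1|\le|U_1|<t$. The set $A_2$ misses the nonempty set $J$. So the induction hypothesis applies to both pairs $(A_1,U_1)$ and $(A_2,U_2)$.

Every edge of $H[A]$ lies inside $A_1$ or $A_2$, and $A_1\cap A_2=X$. Create a new bag $U\cup X$, and join it to the bags that contain $U_1$ and $U_2$. This is the required decomposition. $\square$

The next lemma shows that the boundary from Lemma 1 is cheap to connect. Most of its nodes have a close companion, so their chains of ancestors coincide early.

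**Lemma 3.** *Let $X$ be a set of at most $b$ nodes of level at most $i+1$, all within distance $(\lambda+2)2^i$ of $x\in V$. Then $H$ contains a tree $T$ whose node set includes $X$ and which satisfies*
$$size(T)\le\frac{q2^i}{2\lambda},\qquad w(T)\le\frac{q2^i}{2}.$$

*Proof.* The nodes of $T$ are the nodes of $X$, their ancestors up to level $i+1$, and $x_{i+1}$. All of them lie within distance $(\lambda+6)2^i$ of $x$.

Join each node of level at most $i$ to its parent. Join each node of level $i+1$, other than $x_{i+1}$, to $x_{i+1}$. The latter edges exist in $H$ because their lengths are at most $(\lambda+10)2^i\le\lambda2^{i+1}$. Each node contributes at most one edge, of length at most $\lambda$ times its size. So $w(T)\le\lambda\,size(T)$, and it remains to bound the size.

Put $\sigma=8\lambda^2K$. Each level $j$ with $2^j\le2^i/\sigma$ contains at most $b$ nodes of $T$. Together these levels contribute at most
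$$2b\,2^i/\sigma=q2^i/(4\lambda).$$
On each higher level, the nodes of $T$ are at least $2^i/\sigma$ apart and lie in a ball of radius $2\lambda2^i$. So there are at most $p(2\lambda\sigma)=q/(16\lambda)$ of them. Together these levels contribute at most
$$2^{i+2}q/(16\lambda)=q2^i/(4\lambda).$$
Adding the two bounds proves the lemma. $\square$

**Lemma 4.** *Every finite set $R$ of nodes has a gluing $\mathcal P$ of cost at most $size(R)$ such that $H[R]/\mathcal P$ has treewidth at most $\tau$. It can be computed in time polynomial in $n$ and $size(R)$.*

*Proof.* We use induction on the integer $size(R)$. Suppose first that $R$ is $i$-sparse for every $i$. Then Lemma 2 applies to $R$ with a sufficiently large $i$, and we use singleton groups, at cost zero.

Otherwise, choose $x$ and $i$ with $size(R\cap\Lambda(x,i))\ge q2^i$, taking $i$ as small as possible. Then $R$ is $i$-sparse. Take $I$ and $X$ from Lemma 1 and $T$ from Lemma 3. Let $R'$ consist of $R\setminus I$ and the nodes of $T$. Since $size(I)\ge q2^i$, we have
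$$size(R')\le size(R)-q2^i+\frac{q2^i}{2\lambda}\le size(R)-\frac{q2^i}{2}.$$
Take the gluing of $R'$ given by induction and modify it in three steps:

1. Merge along $T$.
2. Restrict to $R\setminus I$.
3. Add every node of $I$ as a singleton group.

The result is a gluing of $R$ of cost at most $size(R')+w(T)\le size(R)$.

After the second step, the quotient of $H[R\setminus I]$ has treewidth at most $\tau$. By Lemma 2, $H[I]$ has treewidth less than $\tau$. If $X$ is empty, there is no edge between the two parts, and we are done. Otherwise, all of $X$ lies in one group $g$. Add $g$ to every bag of a decomposition of $H[I]$, and attach this decomposition to a bag of the other part that contains $g$. The resulting width is at most $\tau$.

The recursion has depth at most $size(R)$, and only levels up to $\log_2size(R)$ occur. To find $\rho$ in Lemma 1, it suffices to try $2^i$ and the distances from $x$ that lie in $[2^i,2^{i+1}]$. This gives the time bound. $\square$

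We now pass to an arbitrary graph on $V$. Each endpoint of an edge is glued to a net point whose distance from it is small compared with the length of the edge. Thereby all edges of one scale and location collapse onto a few edges of $H$.

**Lemma 5.** *For every graph $G$ on $V$ and every $\eta\in(0,1]$, one can compute in time $n^{O(1)}$ a gluing $\mathcal P$ of $V$ of cost at most $\eta\,w(G)$ such that $G/\mathcal P$ has treewidth at most $\tau=(2/\eta)^{O(dim^2)}$.*

*Proof.* We may assume that $G$ has an edge. Scale the metric so that $w(G)=8n/\eta$, and construct $H$ after this scaling.

For an edge $e$, let $j(e)$ be the least $j\ge0$ with $w(e)\le(\lambda-4)2^j$. For a point $v$, let $l(v)$ be the largest $j(e)$ over the edges at $v$, or $0$ if there are none. Let $C_v$ be the path $v_0,v_1,\dots,v_{l(v)}$ in $H$. Both $size(C_v)$ and $dist(v,v_0)+w(C_v)$ are less than $2^{l(v)+1}$.

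If $j(e)>0$, then $2^{j(e)}<2w(e)/(\lambda-4)\le\eta\,w(e)/16$. Every edge has two endpoints, so
$$\sum_{v\in V}2^{l(v)+1}\le2n+\sum_{e:\,j(e)>0}4\cdot2^{j(e)}\le2n+\frac{\eta\,w(G)}4=4n.$$

Let $R$ be the set of all nodes of the paths $C_v$, so that $size(R)\le4n$. Take the gluing of $R$ from Lemma 4, and merge along each path $C_v$. Call the resulting gluing $\mathcal P'$. The treewidth of $H[R]/\mathcal P'$ is at most $\tau$.

Now assign each point $v$ to the group that contains $C_v$, and add to its connector the edge from $v$ to the location of $v_0$. Keeping only the points of $V$, we obtain a gluing $\mathcal P$ of $V$. Its cost is at most $4n+4n=\eta\,w(G)$.

Suppose that an edge $e=\{u,v\}$ of $G$ joins different groups, and let $j=j(e)$. The nodes $u_j$ and $v_j$ lie in the corresponding groups of $\mathcal P'$. They are adjacent in $H$, because
$$dist(u_j,v_j)\le w(e)+4\cdot2^j\le\lambda2^j.$$
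Thus $G/\mathcal P$ is isomorphic to a subgraph of $H[R]/\mathcal P'$. Finally, only levels up to $\log_2(4n)$ are used, so the running time is polynomial in $n$. $\square$

We also need two known results. A *$(1+\delta)$-spanner* of $V$ is a graph on $V$ whose shortest-path distances exceed the original distances by a factor of at most $1+\delta$.

**Fact 1** [7]. *For $\delta\in(0,1)$, the greedy algorithm computes in polynomial time a $(1+\delta)$-spanner of $V$ whose length is at most $(2/\delta)^{O(dim)}$ times that of a minimum spanning tree of $V$.*

Here we use that a subspace of $\mathcal M$ has doubling dimension at most $2\,dim$.

**Fact 2** [6]. *If an $n$-vertex graph has treewidth at most $\tau$, then a tree decomposition of width at most $\tau$ can be found in time $2^{O(\tau^3)}n$.*

## 3 Algorithms

We solve one problem that covers both CTSP and RPP.

**Job routing.** There are $k$ jobs. Job $i$ has a finite nonempty set $P_i\subseteq\mathcal M$ of *ports* and a symmetric cost function $c_i:P_i\times P_i\to\mathbb R_{\ge0}$. A *route* chooses a cyclic order of the jobs and, for each job, an entry port $s_i$ and an exit port $t_i$, possibly equal. Its cost is the sum of all values $c_i(s_i,t_i)$ and of the distances from each exit port to the next entry port. Find a route of minimum cost.

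Let $OPT$ be the minimum cost, let $D_i$ be the diameter of $P_i$, and put $D=\sum_iD_i$. For this problem, $n$ denotes $\sum_i|P_i|$.

It is convenient to forget the order of the jobs. A *plan* consists of one *job edge* $\{s_i,t_i\}$ of cost $c_i(s_i,t_i)$ for each job, and a multiset of *moves*, which are edges whose cost is their length. Together these edges must form a connected multigraph with even degrees. A loop adds $2$ to the degree of its vertex.

Every route is a plan. Conversely, an Euler tour of a plan yields a route of no greater cost, by the triangle inequality and the symmetry of the functions $c_i$.

**Algorithm $\mathcal A$.**

*Input*: an instance of job routing and $\varepsilon\in(0,1)$. *Output*: a route.

*Step 1*: Put $\delta=\varepsilon/7$. For each job, choose a $\delta D_i$-net $Q_i$ of $P_i$, taking $Q_i=P_i$ if $D_i=0$. For $x,y\in Q_i$, define
$$c'_i(x,y)=\min_{u,v\in P_i}\big(dist(x,u)+c_i(u,v)+dist(v,y)\big).$$
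The sets $Q_i$ and the functions $c'_i$ form the *reduced instance*.

*Step 2*: Let $V=\bigcup_iQ_i$, and compute a $(1+\delta)$-spanner $S$ of $V$ by Fact 1. Let $G$ be the union of $S$ and the complete graphs on the sets $Q_i$.

*Step 3*: Apply Lemma 5 to $G$ with $\eta=\delta/\Gamma$, where $\Gamma=(2/\delta)^{O(dim)}$ is the constant in inequality (2) below. Let $\mathcal P$ be the resulting gluing.

*Step 4*: Find a cheapest *quotient plan*. It consists of one job edge for each job of the reduced instance and at most two copies of each edge of $S$, with their usual costs. After every endpoint is replaced by its group, these edges must form a connected multigraph with even degrees.

*Step 5*: For each group touched by the quotient plan, take a spanning tree of its connector. Add one or two copies of each edge of this tree as moves, so that all degrees become even. Replace each reduced job edge by the three edges that attain the minimum in Step 1. Return the route given by an Euler tour.

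**Theorem 1.** *In a space of doubling dimension at most $dim$, Algorithm $\mathcal A$ finds a route of cost at most $OPT+\varepsilon(OPT+D)$ in time $2^{(2/\varepsilon)^{O(dim^3)}}n^{O(1)}$.*

*Proof.* Put $B=OPT+D$, and let $OPT'$ be the optimum of the reduced instance. In an optimal route, replace $s_i$ and $t_i$ by nearest points of $Q_i$. This raises the cost of job $i$ by at most $2\delta D_i$, and the cost of the adjacent moves by at most another $2\delta D_i$. Therefore
$$OPT'\le OPT+4\delta D.\tag{1}$$

By Remark 1, $|Q_i|\le\kappa$, where $\kappa=p(1/\delta)$. The moves of an optimal reduced route, together with a spanning star on each $Q_i$, connect $V$. So a minimum spanning tree of $V$ has length at most $OPT'+\kappa D\le(\kappa+1)B$. The complete graphs on the sets $Q_i$ have total length at most $\kappa^2D$. Fact 1 now gives
$$w(G)\le\Gamma B\tag{2}$$
for some $\Gamma=(2/\delta)^{O(dim)}$, $\Gamma\ge1$, that depends only on $\delta$ and $dim$. Hence $\mathcal P$ costs at most $\delta B$, and $G/\mathcal P$ has treewidth at most $\tau=(2/\varepsilon)^{O(dim^3)}$.

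Next, take an optimal reduced route and replace each move by a shortest path in $S$. While some edge of $S$ is used at least three times as a move, delete two of its copies. The multigraph remains connected and its degrees remain even. Identifying the points of each group also preserves these properties. So the quotient plan of Step 4 costs at most $(1+\delta)OPT'$.

We check that Step 5 can be carried out. A touched group has even degree in the quotient. Hence an even number of its points have odd degree before the identification. Use an edge of the group's tree once if each side of that edge contains an odd number of these points, and use it twice otherwise. This changes the parity of exactly these points, and it connects all members of the group. Parity changes add up, so it does not matter if the connectors of different groups share points.

After all touched groups are treated, the multigraph is connected and has even degrees. The added moves cost at most $2\delta B$. Expanding the reduced job edges preserves the cost and gives a plan for the original instance. By (1), the returned route costs at most
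$$(1+\delta)(OPT+4\delta D)+2\delta B\le OPT+7\delta B=OPT+\varepsilon B.$$

It remains to implement Step 4, since the other steps take polynomial time. Compute a rooted tree decomposition of $G/\mathcal P$ by Fact 2. Try every group $g$ as a candidate for a group touched by a cheapest quotient plan, and add $g$ to all bags.

Call the jobs and the edges of $S$ *items*. An option for a job is a choice of its job edge, and an option for an edge of $S$ is a multiplicity $0$, $1$ or $2$. By Step 2, the groups that an item can touch form a clique of $G/\mathcal P$. Assign each item to one bag that contains all these groups.

A *partial plan* at a bag chooses options for all items assigned to its subtree. It is *valid* if every touched group outside the bag has even degree and is connected, by the chosen edges, to a group in the bag. Its *signature* records three things: which groups of the bag are touched, the parities of their degrees, and which of them are connected to each other. There are $\tau^{O(\tau)}$ signatures.

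Consider a group that occurs in the subtree but not in the bag. No item outside the subtree can touch it. Consequently, every quotient plan that touches $g$ restricts to a valid partial plan, and valid partial plans with the same signature are interchangeable. So it suffices to store a cheapest valid partial plan for each signature.

We compute the table of a bag by adding the tables of its children and its own items, one at a time. The signatures determine the signature of a union, and they determine whether validity is preserved when a group leaves the bag. At the root, we take a cheapest entry in which all degrees are even and all touched groups are connected. This takes time $\tau^{O(\tau)}n^{O(1)}$. Together with Fact 2, we obtain the stated bound. $\square$

If every job costs at least the diameter of its port set, then $D\le OPT$, and the error in Theorem 1 is at most $2\varepsilon\,OPT$. Both of our problems have this property.

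**Theorem 2.** *Suppose that the shortest-path distances between the endpoints of the required edges are those of points in a space of doubling dimension at most $dim$. Then a $(1+\varepsilon)$-approximate solution of RPP can be found in time $2^{(2/\varepsilon)^{O(dim^3)}}n^{O(1)}$, where $n$ is the number of vertices and edges.*

*Proof.* For a required edge $\{u,v\}$ of length $\ell$, create a job with ports $u,v$ and costs
$$c(u,v)=\ell,\qquad c(u,u)=c(v,v)=\ell+dist(u,v).$$
A feasible closed walk gives a route of no greater cost: mark one traversal of each required edge. Conversely, a route gives a feasible closed walk of the same cost. Its moves become shortest paths. A job with equal entry and exit ports becomes a traversal of the edge followed by a shortest path back.

Since $\ell\ge dist(u,v)$, we have $D\le OPT$. Apply Theorem 1 with $\varepsilon/2$. $\square$

**Theorem 3.** *In a space of doubling dimension at most $dim$, a $(1+\varepsilon)$-approximate solution of CTSP can be found in time $2^{(2/\varepsilon)^{O(dim^3)}}n^{O(1)}$.*

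*Proof.* For $u,v\in V_i$, let $h_i(u,v)$ be the minimum length of a walk on $V_i$ that starts at $u$, ends at $v$ and visits all of $V_i$. This function is symmetric, and its values are at least the diameter of $V_i$.

Put $\delta=\varepsilon/4$. We first approximate $h_i(u,v)$. Consider RPP on the complete graph on $V_i$, with the required edge $\{u,v\}$ and a required zero-length loop at each point. Its optimum is at most $h_i(u,v)+dist(u,v)$. Find a $(1+\delta)$-approximate solution by Theorem 2, and delete one traversal of the required edge $\{u,v\}$. What remains is a walk between $u$ and $v$ through all of $V_i$. Its length $c_i(u,v)$ satisfies
$$h_i(u,v)\le c_i(u,v)\le h_i(u,v)+\delta\big(h_i(u,v)+dist(u,v)\big)\le(1+2\delta)\,h_i(u,v).$$
We do this once for each unordered pair, including the pairs with $u=v$, so $c_i$ is symmetric. In total, Theorem 2 is used at most $n^2$ times.

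Now regard the clusters as jobs with $P_i=V_i$ and costs $c_i$. An optimal clustered tour enters and leaves each cluster once, so it gives a route of cost at most $1+2\delta$ times its length. Also, $c_i\ge h_i\ge D_i$. Therefore Theorem 1, applied with $\delta/2$, finds a route whose cost exceeds the optimum of CTSP by a factor of at most
$$(1+\delta)(1+2\delta)\le1+\varepsilon.$$

Replace each job of this route by its stored walk. We obtain a closed walk that serves the clusters one after another. Within the part that serves $V_i$, keep only the first occurrence of each point. The result is a Hamiltonian cycle in which every cluster is consecutive. By the triangle inequality, it is no longer than the closed walk. $\square$

For fixed $\varepsilon$, the running times in Theorems 2 and 3 remain polynomial when the dimension grows as $dim=o\big((\log\log n)^{1/3}\big)$.

## 4 Conclusion

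We have shown that the clustered traveling salesman problem and the rural postman problem admit deterministic efficient approximation schemes in every fixed doubling dimension. The restriction on the metric cannot simply be dropped, since both problems are APX-hard in general.

The dependence of the running time on $\varepsilon$ and $dim$ is far from practical, and we have made no attempt to optimize it. It would be useful to replace the exponent $O(dim^3)$ by $O(dim)$.

Our proof needs the cost of a job to be symmetric. Only the parities of the degrees then have to be repaired inside a group, and two copies of its connector suffice. If jobs have prescribed directions, as in the stacker crane problem [10], a connector may have to carry a large flow, and the argument fails. We do not know whether that problem admits a PTAS in every fixed doubling dimension.
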